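\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\Nlac}{\mathcal N^T_{lac}}

\begin{document}

\title[Uncentered bilinear lacunary spherical maximal function]{A short proof of $L^p$-estimates for the uncentered bilinear lacunary spherical maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bhojak, Choudhary, Shrivastava and Shuin on the lacunary maximal function of uncentered bilinear spherical averages in dimensions $d\geq2$. Each average is written as an integral of products of two Gaussian convolutions, and the scales are summed by an elementary inequality for conditional expectations. One argument covers both cases of the theorem, and it uses no bilinear Calder\'on--Zygmund decomposition. For some values of the parameters it also gives a larger range of exponents.
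\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kakeya and Nikodym sets have counterparts in which lines are replaced by circles or spheres. Chang and Cs\"ornyei \cite{CC} constructed such sets in the plane, and Chang, Dosidis and Kim \cite{CDK} obtained Nikodym sets for spheres in every dimension. These sets show that maximal estimates for spherical averages can fail if the center of the sphere is allowed to move too freely. On the positive side, $L^p$-bounds were proved in \cite{CDK} when the displacement of the center is confined to a compact set $T\subset\R^d$ of upper Minkowski dimension less than $d-1$.

Bhojak, Choudhary, Shrivastava and Shuin \cite{BCSS} carried this question over to bilinear spherical averages. Their main result, \cite[Theorem 4.2]{BCSS}, bounds the associated lacunary maximal operator $\Nlac$ in a range that includes target exponents below one. The purpose of this paper is to prove that theorem, in its entire range, by a simpler method. The linear and the one-dimensional results of \cite{BCSS} are not considered here.

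\subsection*{Organization of the paper}
\begin{itemize}
\item Section~\ref{Sec:known} contains the definitions, the theorem of \cite{BCSS} and an account of the earlier methods.
\item In Section~\ref{Sec:main} we state the slightly stronger result that we prove, and indicate where the ideas come from.
\item In Section~\ref{Sec:lac} both theorems are deduced from a single scale estimate, which is established in Section~\ref{Sec:single}.
\end{itemize}

\section{Uncentered bilinear spherical averages and maximal functions}\label{Sec:known}

Let $d\geq2$ and let $\sigma$ be the rotation invariant probability measure on $\Sp^{2d-1}\subset\R^d\times\R^d$. For $u,v\in\R^d$ and $t>0$, put
\[
\cA^{u,v}_t(f,g)(x)=\int_{\Sp^{2d-1}}f(x+t(u+y))\,g(x+t(v+z))\,d\sigma(y,z).
\]
A nonempty compact set $T\subset\R^d$ gives rise to the maximal functions
\[
\cN^T_t(f,g)=\sup_{u,v\in T}|\cA^{u,v}_t(f,g)|
\qquad\text{and}\qquad
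\Nlac(f,g)=\sup_{k\in\Z}\cN^T_{2^{-k}}(f,g).
\]
We say that $T$ has finite $s$-dimensional upper Minkowski content if, for $0<\delta\leq1$, it can be covered by $O(\delta^{-s})$ balls of radius $\delta$. The constants implicit in $O(\cdot)$ and $\lesssim$ depend only on $d$, $s$, $T$ and the Lebesgue exponents.

In the centered case $T=\{0\}$, Jeong and Lee \cite{JL} treated the supremum over all $t>0$ by slicing the sphere. The lacunary operator is then bounded from $L^{p_1}\times L^{p_2}$ to $L^{p_3}$ for all H\"older triples with $p_1,p_2>1$. This is due to Christ and Zhou \cite{CZ} for $d=1$, and to Borges and Foster \cite{BF} and Cho, Lee and Shuin \cite{CLS} for $d\geq2$. For sparse bounds, and for a general theorem that passes from one scale to many, see Cao, Du and Yabuta \cite{CDY}.

To describe the result for general $T$, write $\Omega(X)$ for the interior of the convex hull of $X\subset\R^2$. Consider the points $O=(0,0)$, $A=(1,0)$, $B=(0,1)$ and
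\[
P=\Big(\frac{d-1}{d-1+s},\frac{d-1}{d-1+s}\Big),\quad
Q=\Big(1,\frac{d-s-1}{d-s}\Big),\quad
R=\Big(\frac{d-s-1}{d-s},1\Big).
\]

\begin{theorem}[\cite{BCSS}, Theorem 4.2]\label{thm:BCSS}
Suppose that $T$ has finite $s$-dimensional upper Minkowski content and that $\frac1{p_3}=\frac1{p_1}+\frac1{p_2}$. The inequality
\begin{equation}\label{goal}
\|\Nlac(f,g)\|_{p_3}\lesssim\|f\|_{p_1}\|g\|_{p_2}
\end{equation}
holds under either of the following assumptions.
\begin{enumerate}
\item $d\geq2$, $0<s<d-1$ and $(\frac1{p_1},\frac1{p_2})\in\Omega(\{O,A,P,B\})$.
\item $d\geq3$, $0<s<d-2$ and $(\frac1{p_1},\frac1{p_2})\in\Omega(\{O,A,Q,P,R,B\})$.
\end{enumerate}
\end{theorem}

The proof in \cite{BCSS} consists of two different arguments. The point $P$ is approached as in \cite{CZ}: both functions undergo a Calder\'on--Zygmund decomposition, which leads to an $L^1\times L^1\to L^{1/2,\infty}$ bound for each pair of Littlewood--Paley pieces, and this is interpolated with an $L^2\times L^2\to L^1$ bound. The points $Q$ and $R$ require a further decomposition of the sphere, maximal estimates over a continuum of radii, and bounds for shifted maximal functions.

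\section{Main result}\label{Sec:main}

Let $p'$ be the exponent conjugate to $p$. Set $\kappa=\min\{2s,1\}$ and
\[
\gamma(a,b)=\kappa+2(1-\kappa)\max\{a,b\}-(d-s)(a+b),\qquad 0\leq a,b\leq\tfrac12 .
\]

\begin{theorem}\label{thm:main}
Let $d\geq2$ and $0\leq s<d-1$, and let $T$ have finite $s$-dimensional upper Minkowski content. Let $1<p_1,p_2<\infty$ and $\frac1{p_3}=\frac1{p_1}+\frac1{p_2}$. Then \eqref{goal} holds if
\begin{enumerate}[label=(\roman*)]
\item $p_3>1$, or
\item $p_1,p_2<2$ and $\gamma(1/p_1',1/p_2')<0$.
\end{enumerate}
Moreover, the set $\mathcal R$ of points $(\frac1{p_1},\frac1{p_2})\in(0,1)^2$ for which \eqref{goal} holds is convex.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=4.2,font=\small]
\fill[gray] (0,0)--(1,0)--(1,0.714)--(0.889,0.889)--(0.714,1)--(0,1)--cycle;
\fill[lightgray] (0,0)--(1,0)--(1,0.636)--(0.889,0.889)--(0.636,1)--(0,1)--cycle;
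\draw[->] (0,0) node[left]{$O$}--(1.15,0) node[right]{$1/p_1$};
\draw[->] (0,0)--(0,1.15) node[left]{$1/p_2$};
\draw[densely dotted] (1,0) node[below]{$A$}--(1,1)--(0,1) node[left]{$B$}--cycle;
\node[below left] at (0.889,0.889) {$P$};
\node[right] at (1,0.62) {$Q$};
\node[right] at (1,0.73) {$Q'$};
\node[above] at (0.62,1) {$R$};
\node[above] at (0.74,1) {$R'$};
\end{tikzpicture}
\caption{The case $d=3$, $s=\frac14$. Theorem~\ref{thm:BCSS} gives the light region, and Theorem~\ref{thm:main} adds the dark one.}
\end{figure}

\begin{remark}
We check at the end of Section~\ref{Sec:lac} that Theorem~\ref{thm:main} contains Theorem~\ref{thm:BCSS}. Sometimes it gives more. If $d\geq3$ and $0<s<\frac12$, then $Q$ may be replaced by the higher point $Q'=(1,\frac{d-2+s}{d-2+3s})$, and $R$ by its mirror image $R'$. If $s\geq\frac12$, the condition on $\gamma$ reads $\frac1{p_3}<2-\frac1{d-s}$, which goes beyond $P$ when $d=2$ and $\frac12<s<1$. For $s=0$ we recover the open square of \cite{BF,CLS}. We make no claim of sharpness for $s>0$.
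\end{remark}

\begin{remark}
Two devices shorten the proof, and both are known in other settings. The first is Fourier inversion in the squared radius, see \eqref{factor}. It is the continuous form of the opening step of the circle method, which was applied to discrete spherical averages by Magyar, Stein and Wainger \cite{MSW} and to bilinear ones by Anderson and Palsson \cite{AP}. A related separation of variables appears in \cite{BGSY}. The second is Lemma~\ref{lem:concave}, a martingale inequality found in Burkholder \cite[Theorem 20.1]{Bur}.

The slicing formula comes from \cite{JL}, and the idea of covering $T$ at the scale of the oscillation comes from \cite{CDK}. The two bounds that produce the point $P$ are analogues of \cite[Lemma 5.5]{BCSS}. One of them is modelled on the $L^1\times L^1\to L^1$ estimate of Iosevich, Palsson and Sovine \cite{IPS}. All of these ingredients are proved below in the form in which they are needed.
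\end{remark}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:BCSS}: Summing over the scales}\label{Sec:lac}

Let $E_k$ be the operator that averages over the dyadic cubes of side $2^{-k}$, and let $D_k=E_{k+1}-E_k$, so that $E_kD_k=0$. Let $M$ be the Hardy--Littlewood maximal operator and $M_rf=(M|f|^r)^{1/r}$. Apart from the Sobolev embedding on a ball and the bilinear Riesz--Thorin theorem, we quote only the Fefferman--Stein inequality \cite{FS} and the dyadic square function inequality \cite[Theorem 3.2]{Bur}. They state that, for $1<p,q<\infty$,
\[
\Big\|\Big(\sum_k(Mf_k)^q\Big)^{\frac1q}\Big\|_p\lesssim\Big\|\Big(\sum_k|f_k|^q\Big)^{\frac1q}\Big\|_p,
\qquad
\Big\|\Big(\sum_k|D_kf|^2\Big)^{\frac12}\Big\|_p\lesssim\|f\|_p .
\]
Applying the first to $f_k=|D_kf|^r$ with exponents $p/r$ and $2/r$, and then the second, we see that $G_rf=\big(\sum_{k\in\Z}(M_rD_kf)^2\big)^{1/2}$ satisfies
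\begin{equation}\label{square}
\|G_rf\|_p\lesssim\|f\|_p,\qquad 1<r<p<2 .
\end{equation}

In the coordinates $(y,z)=(\theta\cos\varphi,\omega\sin\varphi)$, with $\theta,\omega\in\Sp^{d-1}$ and $0<\varphi<\frac\pi2$, the surface element of $\Sp^{2d-1}$ is $(\cos\varphi\sin\varphi)^{d-1}d\theta\,d\omega\,d\varphi$. The substitution $t=\cos^2\varphi$ gives the slicing formula
\begin{equation}\label{slice}
\int\Phi\,d\sigma=c_d\int_0^1\big(t(1-t)\big)^{\frac d2-1}\int_{\Sp^{d-1}}\int_{\Sp^{d-1}}\Phi(\sqrt t\,\theta,\sqrt{1-t}\,\omega)\,d\theta\,d\omega\,dt .
\end{equation}
Since $d\geq2$, it follows that $\int|h(y)|\,d\sigma(y,z)\lesssim\int_{|y|\leq1}|h(y)|\,dy$, and likewise in $z$. In other words, both marginals of $\sigma$ have bounded densities. As $T$ is bounded, we obtain
\begin{equation}\label{marginal}
\sup_{t>0}\sup_{u\in T}\int|f(x+t(u+y))|\,d\sigma(y,z)\lesssim Mf(x).
\end{equation}
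For bounded measurable $f,g$, the bound on the marginals also shows that $\cA_t^{u,v}(f,g)$ is continuous, so that our maximal functions are measurable. By positivity and monotone convergence, it suffices to prove \eqref{goal} for such $f$ and $g$.

Fix an integer $L>1+\max_{u\in T}|u|$. For a dyadic cube $I$ of side $2^{-k}$, let $I^*$ be the concentric cube of side $(2L+1)2^{-k}$. It is a union of dyadic cubes of side $2^{-k}$, and the values of $\cN^T_{2^{-k}}(f,g)$ on $I$ depend only on the values of $f$ and $g$ on $I^*$.

The proof rests on two lemmas. The first is proved in Section~\ref{Sec:single}.

\begin{lemma}\label{lem:single}
Let $1<r_1,r_2<2$ and $\gamma(1/r_1',1/r_2')<0$. There is $\epsilon>0$ such that
\[
E_k\big[\cN^T_{2^{-k}}(f,g)\big]\lesssim2^{-\epsilon n}\,M_{r_1}f\cdot M_{r_2}g
\]
for all integers $k$ and $n\geq0$, and all bounded $f,g$ with $E_{k+n}f=0$ or $E_{k+n}g=0$.
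\end{lemma}

The second lemma says that in $L^p$, $p<1$, such a bound on local averages is all that is needed. We include a standard proof; see \cite{Wang,SZ} for sharp constants in inequalities of this kind.

\begin{lemma}\label{lem:concave}
If $0<p<1$ and $h_k\geq0$ are measurable, then
\[
\Big\|\sum_{k\in\Z}h_k\Big\|_p\leq\frac1p\Big\|\sum_{k\in\Z}E_kh_k\Big\|_p .
\]
\end{lemma}

\begin{proof}
We may assume that only finitely many $h_k$ are nonzero and that the right side is finite. Put $H=\sum_kh_k$, $S_k=\sum_{l\leq k}E_lh_l$ and $S=\sum_lE_lh_l$. The function $S_k$ is constant on dyadic cubes of side $2^{-k}$, and $h_k=0$ almost everywhere on $\{S_k=0\}$. With the convention $0\cdot\infty=0$,
\[
\int HS^{p-1}\leq\sum_k\int h_kS_k^{p-1}=\int\sum_k(S_k-S_{k-1})S_k^{p-1}\leq\frac1p\int S^p ,
\]
because the last sum is a lower Riemann sum for $\int_0^St^{p-1}dt$. By H\"older's inequality,
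\[
\int H^p\leq\Big(\int HS^{p-1}\Big)^p\Big(\int S^p\Big)^{1-p}\leq p^{-p}\int S^p.\qedhere
\]
\end{proof}

\noindent\textbf{Proof of boundedness in case (i):}
Choose $1<r<\infty$ with $r<p_1$ and $r'<p_2$. H\"older's inequality on the sphere and \eqref{marginal} give $\Nlac(f,g)\lesssim M_rf\cdot M_{r'}g$, and \eqref{goal} follows. This argument also allows $p_1$ or $p_2$ to be infinite.

\medskip
\noindent\textbf{Proof of boundedness in case (ii):}
By continuity of $\gamma$, there are $1<r_i<p_i$ with $\gamma(1/r_1',1/r_2')<0$. At the scale $2^{-k}$, write
\[
f\otimes g=E_kf\otimes g+f\otimes E_kg-E_kf\otimes E_kg+(f-E_kf)\otimes(g-E_kg).
\]
If $x$ lies in the dyadic cube $I$ of side $2^{-k}$, then $|E_kf|\lesssim Mf(x)$ and $|E_kg|\lesssim Mg(x)$ throughout $I^*$. By \eqref{marginal}, the first three terms therefore contribute $O(Mf(x)Mg(x))$ to $\cN^T_{2^{-k}}(f,g)(x)$.

In the last term we expand $f-E_kf=\sum_{m\geq0}D_{k+m}f$, and similarly for $g$. These series converge boundedly almost everywhere and the marginals of $\sigma$ are absolutely continuous, so we may pass to the limit inside each average. Thus
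\begin{equation}\label{split}
\Nlac(f,g)\lesssim Mf\cdot Mg+\sum_{k\in\Z}h_k,\qquad
h_k=\sum_{m,n\geq0}\cN^T_{2^{-k}}(D_{k+m}f,D_{k+n}g).
\end{equation}
Lemma~\ref{lem:single} and the Cauchy--Schwarz inequality in $k$ give the pointwise bound
\[
\sum_kE_kh_k\lesssim\sum_{m,n\geq0}2^{-\epsilon\max\{m,n\}}\sum_kM_{r_1}(D_{k+m}f)\,M_{r_2}(D_{k+n}g)\lesssim G_{r_1}f\cdot G_{r_2}g .
\]
Since $p_3<1$, Lemma~\ref{lem:concave}, H\"older's inequality and \eqref{square} yield
\[
\Big\|\sum_kh_k\Big\|_{p_3}\lesssim\|G_{r_1}f\|_{p_1}\|G_{r_2}g\|_{p_2}\lesssim\|f\|_{p_1}\|g\|_{p_2}.
\]
Together with \eqref{split}, this proves \eqref{goal}.

\medskip
\noindent\textbf{Proof of convexity:}
Let $(\frac1{q_1},\frac1{q_2})$ and $(\frac1{r_1},\frac1{r_2})$ belong to $\mathcal R$, and let $\frac1{p_i}=\frac{1-\tau}{q_i}+\frac\tau{r_i}$ with $0<\tau<1$. H\"older's inequality on the sphere shows that
\[
\Nlac(f,g)\leq\Nlac\big(|f|^{p_1/q_1},|g|^{p_2/q_2}\big)^{1-\tau}\,\Nlac\big(|f|^{p_1/r_1},|g|^{p_2/r_2}\big)^{\tau},
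\]
and H\"older's inequality in $x$ then gives \eqref{goal}. This proves Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Theorem~\ref{thm:BCSS}]
A convex subset of $\R^2$ contains the interior of its closure. It is therefore enough to show that the listed points lie in $\overline{\mathcal R}$. For $O$, $A$ and $B$ this follows from case (i). For the others we use case (ii), noting that $\gamma$ is nondecreasing in $\kappa$.

Since $\kappa\leq2s$, we have $\gamma(a,a)\leq2s-2(d-1+s)a$. This is negative for $\frac s{d-1+s}<a<\frac12$, a nonempty interval when $s<d-1$. Letting $a$ decrease to the left endpoint gives $P\in\overline{\mathcal R}$.

Since $\kappa\leq1$, we have $\gamma(a,b)\leq1-(d-s)(a+b)$. If $s<d-2$, then $b=\frac1{d-s}$ is less than $\frac12$, and $\gamma(a,b)<0$ for $0<a<\frac12$. Letting $a\to0$ gives $Q\in\overline{\mathcal R}$, and $R\in\overline{\mathcal R}$ by symmetry.
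\end{proof}

\section{Proof of Lemma \ref{lem:single}: The single scale operator $\cN^T_1$}\label{Sec:single}

After a dyadic dilation and an integer translation, we may take $k=0$ and work on $I=[0,1)^d$. Multiplying $f$ and $g$ by $\chi_{I^*}$ affects neither the cancellation hypothesis nor the values of $\cN^T_1(f,g)$ on $I$. Also, $\|f\chi_{I^*}\|_r\lesssim M_rf(x)$ for $x\in I$. So we assume from now on that $f$ and $g$ vanish outside $I^*$, and we have to show that
\begin{equation}\label{local}
\|\cN^T_1(f,g)\|_{L^1(I)}\lesssim2^{-\epsilon n}\|f\|_{r_1}\|g\|_{r_2}
\quad\text{if }E_nf=0\text{ or }E_ng=0 .
\end{equation}
The cancellation is used only in the last step.

\medskip
\noindent\textbf{Factorization of the average:}
For $\lambda\in\R$, let $\langle\lambda\rangle=(1+\lambda^2)^{1/2}$ and
\[
U_\lambda f=f*\Gamma_\lambda,\qquad\Gamma_\lambda(y)=e^{-\pi(1+i\lambda)|y|^2}.
\]
We claim that, with an absolutely convergent integral,
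\begin{equation}\label{factor}
\cA_1^{u,v}(f,g)(x)=2c_de^{\pi}\int_\R e^{\pi i\lambda}\,U_\lambda f(x+u)\,U_\lambda g(x+v)\,d\lambda .
\end{equation}
Indeed, put
\[
F(t)=e^{-\pi t}\,t^{\frac d2-1}\int_{\Sp^{d-1}}f(x+u+\sqrt t\,\theta)\,d\theta\quad\text{for }t>0,
\]
and $F(t)=0$ for $t\leq0$. Define $G$ in the same way from $g$ and $v$. By \eqref{slice}, the left side of \eqref{factor} is $c_de^\pi(F*G)(1)$. Both $F$ and $G$ lie in $L^1\cap L^2(\R)$, and polar coordinates give
\[
\widehat F(\lambda/2)=\int_0^\infty F(t)e^{-\pi i\lambda t}\,dt=2U_\lambda f(x+u),\qquad
\widehat G(\lambda/2)=2U_\lambda g(x+v).
\]
So \eqref{factor} is Parseval's identity $(F*G)(1)=\int\widehat F(\xi)\widehat G(\xi)e^{2\pi i\xi}\,d\xi$.

Take $\beta_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let $\beta_j(\lambda)=\beta_0(2^{-j}\lambda)-\beta_0(2^{1-j}\lambda)$ for $j\geq1$. Define
\[
\cB_j^{u,v}(f,g)(x)=\int_\R\beta_j(\lambda)e^{\pi i\lambda}\,U_\lambda f(x+u)\,U_\lambda g(x+v)\,d\lambda
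\]
and $\cB_j(f,g)=\sup_{u,v\in T}|\cB_j^{u,v}(f,g)|$. Then $\cN^T_1(f,g)\lesssim\sum_{j\geq0}\cB_j(f,g)$. We estimate $\cB_j$ in two ways.

\medskip
\noindent\textbf{Estimate from the two factors:}
We first show that
\begin{equation}\label{linear}
\Big\|\sup_{u\in T}|U_\lambda f(\cdot+u)|\Big\|_{L^2(I)}\lesssim\langle\lambda\rangle^{-(d-s)/q'}\|f\|_q,\qquad q\in\{1,2\}.
\end{equation}
For $q=1$ this holds because $|\Gamma_\lambda|\leq1$. For $q=2$, let $\delta=\langle\lambda\rangle^{-1}$. The formula $\widehat{\Gamma_\lambda}(\xi)=(1+i\lambda)^{-d/2}e^{-\pi|\xi|^2/(1+i\lambda)}$ gives $|\widehat{\Gamma_\lambda}(\xi)|=\delta^{d/2}e^{-\pi\delta^2|\xi|^2}$. Hence, by Plancherel's theorem,
\[
\delta^{|\alpha|}\|\partial^\alpha U_\lambda f\|_2\lesssim\delta^{d/2}\|f\|_2,\qquad|\alpha|\leq d .
\]
Cover $T$ by $O(\delta^{-s})$ balls $J$ of radius $\delta$. On each of them, the rescaled Sobolev embedding $W^{d,2}\subset L^\infty$ reads
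\[
\sup_{u\in J}|U_\lambda f(x+u)|^2\lesssim\sum_{|\alpha|\leq d}\frac{\delta^{2|\alpha|}}{|J|}\int_J|\partial^\alpha U_\lambda f(x+u)|^2\,du .
\]
Integrating in $x$ and summing over $J$ gives the bound $O(\delta^{d-s}\|f\|_2^2)$, which proves \eqref{linear}.

The support of $\beta_j$ has measure $O(2^j)$, and $\langle\lambda\rangle$ is comparable to $2^j$ on it. By \eqref{linear} and the Cauchy--Schwarz inequality in $x$,
\begin{equation}\label{first}
\|\cB_j(f,g)\|_{L^1(I)}\lesssim2^{j\left(1-(d-s)(1/q_1'+1/q_2')\right)}\|f\|_{q_1}\|g\|_{q_2},\qquad q_1,q_2\in\{1,2\}.
\end{equation}

\medskip
\noindent\textbf{Estimate from the kernel:}
Next we show that
\begin{equation}\label{second}
\|\cB_j(f,g)\|_{L^1(I)}\lesssim2^{2js}\|f\|_1\|g\|_1 .
\end{equation}
Write $\rho=|x+u-y|^2+|x+v-z|^2$. Integrating first in $\lambda$, we find
\[
\cB_j^{u,v}(f,g)(x)=\iint e^{-\pi\rho}\,\widehat{\beta_j}\Big(\frac{\rho-1}2\Big)f(y)g(z)\,dy\,dz .
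\]
The kernel is $O(w_j(\rho))$, where $w_j(\rho)=2^j(1+2^j|\rho-1|)^{-2}$. All of $x,y,z,u,v$ stay in a fixed bounded set. Thus moving $u$ and $v$ by at most $2^{-j}$ changes $\rho$ by $O(2^{-j})$, and changes $w_j(\rho)$ by a bounded factor. Let $T_j$ be the set of centers of $O(2^{js})$ balls of radius $2^{-j}$ that meet and cover $T$. Then
\[
\cB_j(f,g)(x)\lesssim\sum_{u,v\in T_j}\iint w_j(\rho)\,|f(y)g(z)|\,dy\,dz,\qquad x\in I .
\]
Completing the square gives $\rho=2|x-x_0|^2+\rho_0$, where $x_0=\frac12(y-u+z-v)$ is bounded and $\rho_0$ does not depend on $x$. In polar coordinates about $x_0$, and because $d\geq2$,
\[
\int_Iw_j(\rho)\,dx\lesssim\int_0^{O(1)}w_j(2r^2+\rho_0)\,r^{d-1}\,dr\lesssim\int_0^\infty w_j(2r^2+\rho_0)\,r\,dr\lesssim1 .
\]
There are $O(2^{2js})$ pairs $(u,v)$, so \eqref{second} follows.

\medskip
\noindent\textbf{Interpolation:}
Together, \eqref{first} and \eqref{second} say that
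\begin{equation}\label{interp}
\|\cB_j(f,g)\|_{L^1(I)}\lesssim2^{j\gamma(1/q_1',1/q_2')}\|f\|_{q_1}\|g\|_{q_2}
\end{equation}
when $(1/q_1',1/q_2')$ is a corner of the square $[0,\frac12]^2$. The function $\gamma$ is affine on each of the two halves $\{a\leq b\}$ and $\{a\geq b\}$ of this square.

For measurable maps $u,v:I\to T$, the bilinear operator $\cB_j^{u(x),v(x)}(f,g)(x)$ obeys the same four bounds. By the bilinear Riesz--Thorin theorem, its norm from $L^{q_1}(I^*)\times L^{q_2}(I^*)$ to $L^1(I)$ is a log-convex function of $(1/q_1,1/q_2)$. It therefore obeys the bound in \eqref{interp} for all $1\leq q_1,q_2\leq2$, uniformly in the maps $u,v$. Since $\cB_j^{u,v}(f,g)(x)$ is continuous in $(x,u,v)$, for given $f$ and $g$ we can choose these maps, with values in a countable dense subset of $T$, so as to attain at least half of the supremum at each $x$. Hence \eqref{interp} holds for all $1\leq q_1,q_2\leq2$.

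\medskip
\noindent\textbf{Use of the cancellation:}
By symmetry, suppose that $E_nf=0$. In the integral defining $U_\lambda f$ we may then subtract from the kernel, on each dyadic cube of side $2^{-n}$, its value at the center of that cube. As $\|\nabla\Gamma_\lambda\|_\infty\lesssim\langle\lambda\rangle$, this gives $\|U_\lambda f\|_\infty\lesssim2^{-n}\langle\lambda\rangle\|f\|_1$. We also have $\|U_\lambda g\|_\infty\leq\|g\|_1$. Consequently,
\[
\|\cB_j(f,g)\|_{L^1(I)}\lesssim2^{2j-n}\|f\|_1\|g\|_1\lesssim2^{2j-n}\|f\|_{r_1}\|g\|_{r_2}.
\]
We use this bound for $j\leq n/4$, and \eqref{interp} with $q_i=r_i$ for $j>n/4$. With $\eta=-\gamma(1/r_1',1/r_2')>0$, we get
\[
\|\cN_1^T(f,g)\|_{L^1(I)}\lesssim\big(2^{-n/2}+2^{-\eta n/4}\big)\|f\|_{r_1}\|g\|_{r_2}.
\]
This is \eqref{local} with $\epsilon=\min\{\frac12,\frac\eta4\}$, and Lemma~\ref{lem:single} is proved.\qed

\end{document}
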